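\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\px}{\langle x\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\title[KdV-type equations in projective Gevrey classes]{An elementary proof of well-posedness for KdV-type equations in projective Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arias Junior, Ascanelli and Cappiello on the local well-posedness of quasilinear $3$-evolution equations in projective Gevrey spaces. In a Gevrey norm whose radius depends on both time and space, the problem is solved by a contraction. Neither pseudodifferential operators nor the Nash-Moser theorem are used.
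\end{abstract}

\maketitle

\section{Introduction and main result}

The Korteweg-de Vries equation $\partial_tu+\partial_x^3u+u\partial_xu=0$ is the prototype of a $3$-evolution equation. Allowing variable coefficients, and a second order term as in the KdV-Burgers equation, leads to the operator
\begin{equation}\label{P}
P(t,x,u,D_t,D_x)=D_t+a_3(t)D_x^3+\sum_{j=0}^2a_j(t,x,u)D_x^j,\qquad D=-i\partial,
\end{equation}
with $a_3$ real and $a_0,a_1,a_2$ complex, and to the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
P(t,x,u(t,x),D_t,D_x)u(t,x)=f(t,x), & (t,x)\in[0,T]\times\R,\\
u(0,x)=g(x), & x\in\R.
\end{cases}
\end{equation}

Already for linear equations, the spaces in which \eqref{CP} can be solved depend on how fast the lower order coefficients decay. Write $\px=(1+x^2)^{1/2}$. For well-posedness in $H^\infty(\R)=\bigcap_mH^m(\R)$, the borderline rate for $\Im a_2$ is $\px^{-1}$, see \cite{ABZ,ABZnec}. If $a_2$ decays only like $\px^{-\sigma}$ with $\frac12<\sigma<1$, the linear problem can be solved in Gevrey spaces of index $\theta<\frac1{2(1-\sigma)}$, see \cite{AACgev}, and it may be ill-posed above this threshold, see \cite{AACnec}.

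The quasilinear problem was solved by Arias Junior, Ascanelli and Cappiello \cite{AAC} in the projective Gevrey space
$$
H^\infty_\theta(\R)=\big\{u\in L^2(\R):\ e^{\rho\langle\xi\rangle^{1/\theta}}\hat u\in L^2(\R)\ \text{ for every }\rho>0\big\},
$$
with its natural Fr\'echet topology. Their coefficients belong to the following class.

\begin{Def}\label{defGamma}
Let $\theta_0>1$ and $\tau\ge0$. A function $b(x,w)$, smooth in $x\in\R$ and entire in $w\in\C$, belongs to $\Gamma^{\theta_0,\tau}(\R\times\C)$ if
$$
\sup_{n\ge0}\ \sup_{x\in\R,\,|w|\le l}\ h^n\,n!^{-\theta_0}\px^{\tau}|\partial_x^nb(x,w)|<\infty\qquad\text{for all }h,l>0.
$$
These seminorms define the topology of the space.
\end{Def}

The definition in \cite{AAC} also lists bounds for the derivatives in $w$. They follow from the above by Cauchy's inequalities. The purpose of this paper is to give a simple proof of the main result of \cite{AAC}, which is the following.

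\begin{Th}\label{main}
Let $a_3\in C([0,T];\R)$ satisfy $|a_3(t)|\ge c>0$ on $[0,T]$. Let $\sigma\in(\frac12,1)$ and $1<\theta_0\le\theta<\frac1{2(1-\sigma)}$, and let $a_j\in C([0,T];\Gamma^{\theta_0,j\sigma/2}(\R\times\C))$ for $j=0,1,2$. Then, for all $f\in C([0,T];H^\infty_\theta(\R))$ and $g\in H^\infty_\theta(\R)$, there is $T^*\in(0,T]$ such that \eqref{CP} has exactly one solution $u\in C^1([0,T^*];H^\infty_\theta(\R))$.
\end{Th}

\begin{Ex}
The theorem applies to $\partial_tu+\partial_x^3u+\px^{-\sigma}e^u\partial_x^2u=0$, where the last term is a backward diffusion for real $u$.
\end{Ex}

\begin{Rem}\label{weaker}
On $a_0,a_1,a_2$ we shall use only the following assumption, where $\theta>1$, $\sigma_0=0$ and $\sigma_1,\sigma_2\in[0,1]$:
\begin{equation}\label{H}
a_j\in C([0,T];\Gamma^{\theta,\sigma_j}(\R\times\C)),\qquad j\theta<1+2\theta\sigma_j,\qquad j=0,1,2.
\end{equation}
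The hypotheses of Theorem \ref{main} give \eqref{H} with $\sigma_j=j\sigma/2$, so we prove slightly more than is stated. The inequalities in \eqref{H} say that $\max\{2(1-\sigma_2),1-2\sigma_1\}<1/\theta$. For linear equations in inductive Gevrey spaces this range was obtained in \cite{AA}, and it is optimal there up to the endpoint by \cite{AACnec}.
\end{Rem}

The proof in \cite{AAC} conjugates the linearized operator by two pseudodifferential operators of infinite order and applies the Fefferman-Phong and sharp G{\aa}rding inequalities. The resulting estimate loses regularity, so the nonlinear problem is handled, as in \cite{AB}, by the Nash-Moser theorem. We know of no other proof. The later works \cite{AACM,AA} on the linear Gevrey problem also rely on operators of infinite order.

Here we never linearize, and the only equation that we estimate is the Airy equation. We measure $u$ by
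$$
\sum_{n\ge0}\frac{\|r^{n+1}\partial_x^nu\|_{L^2}^2}{M_n^2},\qquad r(t,x)=e^{\phi(x)-Kt},\qquad \phi'(x)=\px^{-\nu},
$$
where $\nu>1$, so that $\phi$ is bounded. To see the idea, think of $M_n$ as $n!^\theta$, so that one more derivative costs a factor $n^\theta$ in the $n$-th term. In the energy identity, the decrease of $r$ in $t$ gains $Kn$ and its increase in $x$ gains $n^{1+2\theta}\px^{-\nu}$. The term $a_jD_x^j$ costs $n^{j\theta}\px^{-\sigma_j}$. By \eqref{H}, this is an arbitrarily small multiple of a geometric mean of the two gains, if $\nu$ is close to $1$ and $K$ is large. All the lower order terms are then small perturbations, and Banach's fixed point theorem applies. The solution lies in the projective class because we take $M_n$ slightly smaller than $n!^\theta$, according to the data.

Several ingredients are classical. The weighted energy identity is Kato's \cite{Kato}. Sums over all derivatives with a radius decreasing in time were used by Kato and Masuda \cite{KM}. Contraction arguments based on smoothing estimates go back to Kenig, Ponce and Vega \cite{KPV}; see \cite{AACsm} for $p$-evolution equations in Sobolev spaces, with decay rate $\sigma>1$. Treating a projective class through a smaller weight sequence is a device of Komatsu \cite{Ko}. The factors $e^{\phi}$ and $e^{-Kt}$ play roles similar to those of the conjugations in \cite{KB,AACgev,AAC}. The step that we have not found in earlier work on these equations is to put Kato's weight into the Gevrey radius. None of the results just cited is used without proof.

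In Section \ref{prelim} we introduce the norms and prove two product estimates. Section \ref{linear} contains the estimate for the Airy equation, and Section \ref{quasi} the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $I$ for a compact subinterval of $[0,T]$. We assume \eqref{H} throughout. Since its inequalities are strict, we can fix $s\in(1,\theta)$ close to $\theta$ and $\nu>1$ close to $1$ such that
\begin{equation}\label{snu}
j\theta\le1+2s\sigma_j/\nu,\qquad j=0,1,2.
\end{equation}

\subsection{Function spaces}
We call a sequence $(A_n)_{n\ge0}$ of non-negative numbers \emph{small} if $h^nA_n/n!^\theta\to0$ for every $h>0$.

\begin{Lemma}\label{char}
A function $u$ belongs to $C(I;H^\infty_\theta)$ if and only if $u\in C(I;H^\infty)$ and the sequence $\sup_{t\in I}\|\partial_x^nu(t)\|$ is small.
\end{Lemma}

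\begin{proof}
For $y\ge0$ we have $e^{y/2}=\sum_n2^{-n}y^n/n!\le2\sup_ny^n/n!$, and hence
$$
4^{-\theta}e^{\theta y}\le\sum_{n\ge0}(y^n/n!)^{2\theta}\le e^{2\theta y}.
$$
Take $y=(h|\xi|)^{1/\theta}$. By Plancherel's theorem, the space $H^\infty_\theta$ and its topology are defined by the norms $(\sum_nh^{2n}n!^{-2\theta}\|\partial_x^nu\|^2)^{1/2}$, $h>0$. A continuous function on $I$ is bounded in each of these norms, which gives one implication. Conversely, smallness makes the tails of these series tend to zero uniformly in $t$, so continuity in $H^\infty$ implies continuity in $H^\infty_\theta$.
\end{proof}

By a \emph{weight sequence} we mean a small sequence of the form $M_0=1$, $M_n=m_1\cdots m_n$, where
\begin{equation}\label{M}
n^s\le m_n\le n^\theta\quad\text{and}\quad m_n/n^s\ \text{ is non-decreasing}.
\end{equation}
For such a sequence, $M_kM_{n-k}/M_n=\prod_{i=1}^km_i/m_{n-k+i}\le\binom nk^{-s}$. Since $\binom nk\ge2^{\min(k,n-k)}$, we get
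\begin{equation}\label{gamma}
\gamma_{nk}:=\binom nk\frac{M_kM_{n-k}}{M_n}\le\lambda^{\min(k,n-k)},\qquad\lambda:=2^{1-s}<1.
\end{equation}

\begin{Lemma}\label{komatsu}
Given small sequences $A^{(0)},A^{(1)},\dots$, there are a weight sequence $(M_n)$ and constants $B_l$ such that $A^{(l)}_n\le B_l2^{-n}M_n$ for all $l,n\ge0$.
\end{Lemma}

\begin{proof}
Choose integers $1=n_1<n_2<\cdots$ such that, for $p\ge2$, we have $A_n^{(l)}\le(2p)^{-n}n!^\theta$ whenever $l\le p$ and $n\ge n_p$. Put $\varepsilon_n=1/p$ for $n_p\le n<n_{p+1}$. Then $\varepsilon_1=1$, $\varepsilon_n\downarrow0$, and for each $l$ we have $A^{(l)}_n\le2^{-n}\varepsilon_n^n\,n!^\theta$ for all large $n$. Define
$$
m_n=n^s\max_{1\le k\le n}\varepsilon_kk^{\theta-s}.
$$
Then \eqref{M} holds. Moreover $m_n\ge\varepsilon_nn^\theta$, so $M_n\ge\varepsilon_n^n\,n!^\theta$, which gives the required bounds. Finally, $m_n/n^\theta\le\max\{\varepsilon_k,(k/n)^{\theta-s}\}$ for every $k$. Thus $m_n/n^\theta\to0$, and $(M_n)$ is small.
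\end{proof}

\subsection{Norms with a variable radius}
Let $(M_n)$ be a weight sequence and let $r_0\in(0,1)$. A \emph{radius} is a smooth function $r$ on $\R$ with
\begin{equation}\label{radius}
r_0\le r\le1,\qquad|r'|\le r.
\end{equation}
For $u\in H^\infty$ and $n\ge0$ we set
$$
[u]_n=\frac{r^{n+1}\partial_x^nu}{M_n},\qquad q_n(x)=\Big(\sum_{j=0}^2(n+1)^{j\theta}\px^{-\sigma_j}\Big)^{1/2}.
$$
Note that $1\le q_n\le q_{n+1}$ and $q_n\le2(n+1)^\theta$. We use three norms, which may be infinite:
$$
\|u\|_0^2=\sum_{n\ge0}\|[u]_n\|^2,\qquad\|u\|_\pm^2=\sum_{n\ge0}\|q_n^{\pm1}[u]_n\|^2.
$$
Directly from the definitions,
\begin{gather}
\|u\|_-\le\|u\|_0\le\|u\|_+\le C_\theta\sup_{n\ge0}\,(2\sup r)^n\frac{\|\partial_x^nu\|}{M_n},\label{upper}\\
r_0^{n+1}\frac{\|\partial_x^nu\|}{M_n}\le\|[u]_n\|\le\min\big\{\|u\|_0,\ 2(n+1)^\theta\|u\|_-\big\}.\label{lower}
\end{gather}

\begin{Lemma}\label{product}
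There is a constant $C_0$, depending only on $r_0$, $s$ and $\theta$, such that the following estimates hold for all $u,v\in H^\infty$.
\begin{itemize}
\item[(i)] $\|uv\|_-\le C_0\|u\|_-\|v\|_-$.
\item[(ii)] If $j\in\{0,1,2\}$ and $|\partial_x^nb(x)|\le B2^{-n}M_n\px^{-\sigma_j}$ for all $n$ and $x$, then $\|bD_x^ju\|_-\le C_0B\|u\|_+$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We have $\partial_x[u]_k=(k+1)(r'/r)[u]_k+r^{-1}m_{k+1}[u]_{k+1}$. The inequality $\|z\|_{L^\infty}\le\|z\|+\|z'\|$ and \eqref{lower} therefore give
$$
\|[u]_k\|_{L^\infty}\le C(k+1)^{2\theta}\|u\|_-,\qquad\text{so}\qquad\sum_{k\ge0}\lambda^k\|[u]_k\|_{L^\infty}\le C'\|u\|_-,
$$
and likewise for $v$. By the Leibniz rule, $[uv]_n=r^{-1}\sum_k\gamma_{nk}[u]_k[v]_{n-k}$. Using \eqref{gamma} and $q_n\ge q_{n-k}$, we obtain
$$
\Big\|\frac{[uv]_n}{q_n}\Big\|\le\frac1{r_0}\sum_{k=0}^n\lambda^k\Big(\|[u]_k\|_{L^\infty}\Big\|\frac{[v]_{n-k}}{q_{n-k}}\Big\|+\|[v]_k\|_{L^\infty}\Big\|\frac{[u]_{n-k}}{q_{n-k}}\Big\|\Big).
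$$
Young's inequality $\ell^1*\ell^2\subset\ell^2$ gives (i).

(ii) We have $[\partial_x^ju]_n=r^{-j}m_{n+1}\cdots m_{n+j}[u]_{n+j}$ and
$$
\px^{-\sigma_j}m_{n+1}\cdots m_{n+j}\le2^\theta(n+1)^{j\theta}\px^{-\sigma_j}\le2^\theta q_nq_{n+j}.
$$
Since $\gamma_{nk}\le1$ and $r\le1$, the Leibniz rule yields
$$
\frac{|[b\,\partial_x^ju]_n|}{q_n}\le B\sum_{k=0}^n2^{-k}\px^{-\sigma_j}\frac{|[\partial_x^ju]_{n-k}|}{q_{n-k}}\le\frac{2^\theta B}{r_0^2}\sum_{k=0}^n2^{-k}q_{n-k+j}|[u]_{n-k+j}|.
$$
Take $L^2$ norms and apply Young's inequality again.
\end{proof}

\section{The linear problem}\label{linear}

The reflection $x\mapsto-x$ changes the sign of $a_3$ and preserves our assumptions. We may thus suppose that $a(t):=-a_3(t)\ge c$ on $[0,T]$. In this section we consider
\begin{equation}\label{airy}
\partial_tv+a(t)\partial_x^3v=F,\qquad v(0)=g.
\end{equation}
For $g\in H^\infty$ and $F\in C([0,T'];H^\infty)$, this problem has a unique solution $v\in C^1([0,T'];H^\infty)$. It is given by Duhamel's formula with the unitary Fourier multipliers $\exp(i\xi^3\int_{t'}^ta)$.

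Given $K\ge1$, we define
\begin{equation}\label{r}
\phi(x)=-\int_x^\infty\langle y\rangle^{-\nu}dy,\qquad r(t,x)=e^{\phi(x)-Kt},\qquad0\le t\le1/K.
\end{equation}
Each $r(t,\cdot)$ satisfies \eqref{radius} with $r_0=\exp(-1-\int_\R\langle y\rangle^{-\nu}dy)$, which is \emph{independent of $K$}. Unless otherwise stated, the norms of a function at time $t$ are taken with the radius $r(t,\cdot)$.

\begin{Th}\label{smoothing}
For every $L\ge1$ there is $K\ge1$ such that, for every weight sequence and every $T'\le\min\{T,1/K\}$, the solution of \eqref{airy} satisfies
\begin{equation}\label{energy}
\|v(t)\|_0^2+L^2\int_0^t\|v\|_+^2\,dt'\le\|g\|_0^2+L^{-2}\int_0^t\|F\|_-^2\,dt',\qquad0\le t\le T'.
\end{equation}
The constant $K$ depends on $a$ only through $c$ and an upper bound for $a$.
\end{Th}

\begin{proof}
Let $z=\partial_x^nv$ and $W=r^{2n+2}/M_n^2$. Since $2\Re(\bar z\,\partial_x^3z)=\partial_x^3|z|^2-3\partial_x|\partial_xz|^2$, integration by parts in $x$ gives Kato's identity
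$$
\frac d{dt}\int W|z|^2+3a\int W_x|\partial_xz|^2=\int(W_t+aW_{xxx})|z|^2+2\Re\int W\bar z\,\partial_x^nF.
$$
We have $0<\phi'\le1$ and $|\phi''|+|\phi'''|\le C\phi'$. Hence, with $C_1$ independent of $n$ and $K$,
$$
W_t=-2K(n+1)W,\quad W_x=2(n+1)\phi'W,\quad a|W_{xxx}|\le C_1(n+1)^3\phi'W.
$$
Also $W|\partial_xz|^2=r^{-2}m_{n+1}^2|[v]_{n+1}|^2\ge(n+1)^{2s}|[v]_{n+1}|^2$. Therefore
\begin{multline*}
\frac d{dt}\|[v]_n\|^2+2K(n+1)\|[v]_n\|^2+6c(n+1)^{1+2s}\int\phi'|[v]_{n+1}|^2\\
\le C_1(n+1)^3\int\phi'|[v]_n|^2+2\int|[F]_n|\,|[v]_n|.
\end{multline*}
Sum over $0\le n\le p$, shift the index in the third term, and drop the non-negative term containing $[v]_{p+1}$. This gives
\begin{equation}\label{sum}
\frac d{dt}\sum_{n=0}^p\|[v]_n\|^2+\sum_{n=0}^p\int G_n|[v]_n|^2\le2\sum_{n=0}^p\int|[F]_n|\,|[v]_n|,
\end{equation}
where $G_n=2K(n+1)+\big(6c\,n^{1+2s}-C_1(n+1)^3\big)\phi'$.

We claim that $G_n\ge2L^2q_n^2$ for all $n$ if $K$ is large. Since $1+2s>3$, there is $C_2$ such that $6c\,n^{1+2s}-C_1(n+1)^3\ge c(n+1)^{1+2s}-C_2$ for all $n\ge0$. So for $K\ge C_2$,
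$$
G_n\ge K(n+1)+c(n+1)^{1+2s}\px^{-\nu}.
$$
Now use $X+Y\ge X^{1-\alpha_j}Y^{\alpha_j}$ with $\alpha_j=\sigma_j/\nu\in[0,1)$, and then \eqref{snu}:
$$
G_n\ge K^{1-\alpha_j}c^{\alpha_j}(n+1)^{1+2s\alpha_j}\px^{-\sigma_j}\ge K^{1-\alpha_j}c^{\alpha_j}(n+1)^{j\theta}\px^{-\sigma_j}.
$$
Take $K$ so large that $K^{1-\alpha_j}c^{\alpha_j}\ge6L^2$ for $j=0,1,2$. Averaging over $j$ proves the claim.

In \eqref{sum} we insert the claim and the inequality
$$
2|[F]_n|\,|[v]_n|\le L^2q_n^2|[v]_n|^2+L^{-2}q_n^{-2}|[F]_n|^2.
$$
All the terms are finite, so the part containing $v$ can be absorbed on the left. Integrating in time and letting $p\to\infty$ gives \eqref{energy}.
\end{proof}

\section{The quasilinear problem}\label{quasi}

After multiplication by $i$, problem \eqref{CP} becomes
\begin{equation}\label{CP2}
\partial_tu+a(t)\partial_x^3u=if+N(u),\quad u(0)=g,\qquad N(u):=-i\sum_{j=0}^2a_j(t,x,u)D_x^ju.
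\end{equation}
By \eqref{H} and the compactness of $[0,T]$, the sequences
$$
A_n^{(l)}=\max_{0\le j\le2}\ \sup_{t\in[0,T],\,x\in\R,\,|w|\le l}\px^{\sigma_j}|\partial_x^na_j(t,x,w)|,\qquad l=1,2,\dots,
$$
are small. Let $(M_n)$ and $B_l$ be given by Lemma \ref{komatsu} for these sequences and one further small sequence $A^{(0)}$, to be specified below.

\begin{Lemma}\label{nonlinear}
The map $N$ sends $C(I;H^\infty)$ into itself. For every $R>0$ and $r_0\in(0,1)$ there is a constant $C_R$ such that
$$
\|N(u)-N(v)\|_-\le C_R\big(\|u-v\|_++\|u-v\|_0\|v\|_+\big)
$$
for every $t\in[0,T]$, every radius satisfying \eqref{radius}, and all $u,v\in H^\infty$ with $\|u\|_0,\|v\|_0\le R$.
\end{Lemma}

\begin{proof}
Expand $a_j(t,x,w)=\sum_{k\ge0}b_{jk}(t,x)w^k$. Cauchy's formula on the circle $|w|=l$ shows that $\partial_x^nb_{jk}\in C([0,T];L^\infty)$ and
$$
|\partial_x^nb_{jk}(t,x)|\le B_l\,l^{-k}2^{-n}M_n\px^{-\sigma_j},\qquad l=1,2,\dots
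$$
Since $H^m$ is an algebra for $m\ge1$ and $l$ is arbitrary, for $u\in C(I;H^\infty)$ the series $N(u)=-i\sum_{j,k}u^kb_{jk}D_x^ju$ converges in every $C(I;H^m)$. This proves the first assertion. By Fatou's lemma, it also allows us to estimate $\|N(u)-N(v)\|_-$ term by term. Write
$$
u^kb_{jk}D_x^ju-v^kb_{jk}D_x^jv=u^k\,b_{jk}D_x^j(u-v)+\sum_{p=0}^{k-1}u^pv^{k-1-p}(u-v)\,b_{jk}D_x^jv.
$$
By Lemma \ref{product}, the norm $\|\cdot\|_-$ of this expression is at most
$$
C_0B_l\Big(\frac{C_0R}{l}\Big)^k\Big(\|u-v\|_++\frac kR\|u-v\|_0\|v\|_+\Big).
$$
Fix $l>C_0R$ and sum over $j$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Take $A^{(0)}_n=\|\partial_x^ng\|+\sup_t\|\partial_x^nf(t)\|$, which is small by Lemma \ref{char}. By \eqref{upper}, we have $\|g\|_0\le C_\theta B_0$ and $\|f(t)\|_0\le C_\theta B_0$ for every radius. We now choose the constants in this order:
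\begin{itemize}
\item $R>2(1+\sqrt T)C_\theta B_0$;
\item $C_R$ from Lemma \ref{nonlinear}, with the value of $r_0$ given after \eqref{r};
\item $L\ge1$ such that $L^2\ge2C_R(1+R)$;
\item $K$ from Theorem \ref{smoothing}, and $T^*=\min\{T,1/K\}$.
\end{itemize}
Let $\mathcal B$ be the set of all $u\in C([0,T^*];H^\infty)$ such that
$$
\tn u:=\max\Big\{\sup_{0\le t\le T^*}\|u(t)\|_0,\ L\Big(\int_0^{T^*}\|u\|_+^2\,dt\Big)^{1/2}\Big\}\le R.
$$
By \eqref{lower}, a Cauchy sequence in $\mathcal B$ for $\tn\cdot$ converges in $C([0,T^*];H^\infty)$. By Fatou's lemma it then converges in $\mathcal B$. So $\mathcal B$ is complete.

For $u\in\mathcal B$, let $\Phi(u)$ be the solution of \eqref{airy} with $F=if+N(u)$. Since $N(0)=0$, estimate \eqref{energy} gives $\tn{\Phi(0)}\le R/2$. For $u,v\in\mathcal B$, estimate \eqref{energy} and Lemma \ref{nonlinear} give
\begin{align*}
\tn{\Phi(u)-\Phi(v)}&\le\frac1L\Big(\int_0^{T^*}\|N(u)-N(v)\|_-^2\,dt\Big)^{1/2}\\
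&\le\frac{C_R(1+R)}{L^2}\,\tn{u-v}\le\frac12\,\tn{u-v}.
\end{align*}
Hence $\Phi$ maps $\mathcal B$ into itself and is a contraction. Its fixed point $u$ belongs to $C^1([0,T^*];H^\infty)$ and solves \eqref{CP2}.

\smallskip
\emph{Regularity.} By \eqref{lower},
\begin{equation}\label{bound}
\sup_{0\le t\le T^*}\|\partial_x^nu(t)\|\le R\,r_0^{-n-1}M_n.
\end{equation}
For this step only, compute the norms with the constant radius $r_0/2$. Then $\sup_t\|u(t)\|_+<\infty$ by \eqref{upper} and \eqref{bound}. Lemma \ref{nonlinear}, with $v=0$ and with $r_0/2$ in place of $r_0$, gives $\sup_t\|N(u)\|_-<\infty$. So $\sup_t\|\partial_x^nN(u)\|\le C^{n+1}M_n$ by \eqref{lower}. Since $(M_n)$ is small, Lemma \ref{char} shows that $u$ and $N(u)$ belong to $C([0,T^*];H^\infty_\theta)$. As $\partial_x^3$ is continuous on $H^\infty_\theta$, equation \eqref{CP2} gives $u\in C^1([0,T^*];H^\infty_\theta)$.

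\smallskip
\emph{Uniqueness.} Let $u,v\in C^1([0,T'];H^\infty_\theta)$ be two solutions, with any $T'\le T$. This time take $A_n^{(0)}=\sup_t(\|\partial_x^nu(t)\|+\|\partial_x^nv(t)\|)$. By \eqref{upper}, there is $R>0$ such that $\|u(t)\|_+,\|v(t)\|_+\le R$ for every $t$ and every radius. Choose $C_R$, $L$ and $K$ as above. Lemma \ref{nonlinear} gives $\|N(u)-N(v)\|_-\le\frac12L^2\|u-v\|_+$. Applying \eqref{energy} to $u-v$, we get
$$
\int_0^t\|u-v\|_+^2\,dt'\le\frac14\int_0^t\|u-v\|_+^2\,dt'<\infty,\qquad t=\min\{T',1/K\}.
$$
Thus $u=v$ on $[0,\min\{T',1/K\}]$. The constants do not depend on the initial time, so we can repeat the argument from the times $1/K,2/K,\dots$, and $u=v$ on $[0,T']$.
\end{proof}

\begin{Rem}
The proof also gives continuous dependence on the data. Let $(f_k,g_k)\to(f,g)$ in $C([0,T];H^\infty_\theta)\times H^\infty_\theta$. A convergent sequence is bounded, so $A^{(0)}_n=\sup_k(\|\partial_x^ng_k\|+\sup_t\|\partial_x^nf_k(t)\|)$ is small. With this choice $(M_n)$, $R$ and $T^*$ do not depend on $k$, and the corresponding fixed points satisfy
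$$
\tn{u_k-u}\le2\Big(\|g_k-g\|_0+\sqrt T\sup_{0\le t\le T^*}\|f_k(t)-f(t)\|_0\Big).
$$
The right-hand side tends to zero by dominated convergence in $n$. Hence $u_k\to u$ in $C([0,T^*];H^\infty)$. Since \eqref{bound} holds uniformly in $k$, the convergence takes place in $C([0,T^*];H^\infty_\theta)$.
\end{Rem}

\end{document}
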